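\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newcommand{\cO}{\mathcal O}
\newcommand{\ini}{\operatorname{in}}

\begin{document}
\title{Simultaneous resolution along analytically monomial valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Abhyankar's weak local simultaneous resolution conjecture, over perfect fields of any characteristic and in any dimension, for valuations whose rank one components become monomial after completion. The field extension may be inseparable and may have defect, and no form of resolution of singularities is assumed. Along a discrete rank one valuation with finitely generated residue field, both rings can be made regular.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\to Y$ be a dominant, generically finite morphism of varieties. One would like to pass to birational models for which the map is finite and the upper variety is nonsingular. This cannot be done globally, even for surfaces \cite{C3}. Nor can both varieties always be made nonsingular at the center of a given valuation \cite{Ab1}. What remains is Abhyankar's weak local simultaneous resolution conjecture (page 144 of \cite{Ab3}). It asserts that, after monoidal transforms along a valuation, a regular local ring upstairs lies over a normal local ring downstairs.

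Abhyankar proved this in dimension two and in every characteristic (Theorem 4.8 \cite{Ab2}). Fu \cite{F} treated valuations of high rational rank. Cutkosky \cite{C2} proved the conjecture in characteristic zero, using Hironaka's theorems and local monomialization \cite{C1}. That proof does not extend to positive characteristic, where local monomialization is false \cite{C4}. Temkin \cite{T} has a simultaneous uniformization theorem in positive characteristic, but it requires a purely inseparable extension of the fields.

We prove the conjecture in all characteristics and dimensions, without extending the fields, for the following class of valuations.

Throughout, $k$ is a perfect field of characteristic exponent $p$. A rank one valuation of an algebraic function field $K/k$ is \emph{analytically monomial} if the completion $\hat K$ is isomorphic, as a valued field over $k$, to the completion of a field $\kappa(X_1,\dots,X_r)$. Here $\kappa/k$ is finitely generated and trivially valued, and the $X_i$ have rationally independent values. Suppose next that $\nu$ has any rank, and that its ring $V$ has primes $0=P_0\subset\dots\subset P_h$. We call $\nu$ analytically monomial if the rank one valuation rings $(V/P_{i-1})_{P_i}$ all are.

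Abhyankar valuations have this property, by the inertial generation theorem of Knaf and Kuhlmann \cite{KK1}. By Cohen's theorem, so does every valuation with value group $\mathbf Z^h$, ordered lexicographically, whose residue fields at the $P_i$ are finitely generated. The class contains valuations arbitrarily far from equality in Abhyankar's inequality, such as those defined by transcendental arcs.

A local ring is \emph{algebraic} if it is essentially of finite type over $k$. A local ring \emph{of} $K$ is one with quotient field $K$. If $K/L$ is finite, a local ring of $K$ \emph{lies over} a normal local ring $S$ of $L$ if it is a localization at a maximal ideal of the integral closure of $S$ in $K$.

\begin{Theorem}\label{main}
Let $L/k$ be an algebraic function field, $K$ a finite extension of $L$, and $\nu$ an analytically monomial valuation of $K/k$, of any rank. Let $R$ be a regular algebraic local ring of $K$ dominated by $\nu$. Then there is a sequence of monoidal transforms $R\to R^*$ along $\nu$ such that $R^*$ lies over a normal algebraic local ring $S^*$ of $L$. We can require $R^*$ to contain any given finite subset of the valuation ring.
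\end{Theorem}

In rank one we obtain a normal form, which takes the place of monomialization.

\begin{Theorem}\label{form}
Suppose in Theorem \ref{main} that $\nu$ has rank one. Let $\Gamma_L\subset\Gamma$ be the value groups of $L$ and $K$, and $e=[\Gamma:\Gamma_L]$. Then $R^*$ and $S^*$ can be chosen as follows.
\begin{enumerate}
\item $R^*$ has the same residue field as $\nu$. It has regular parameters $x_1,\dots,x_r$, $u_1,\dots,u_s$ such that the $\nu(x_i)$ are a basis of $\Gamma$.
\item $S^*$ is a local ring of an \'etale algebra over $k(t')[\Lambda\cap\Gamma_L][v_1,\dots,v_s]$. Here $\Lambda$ is the monoid generated by the $\nu(x_i)$, and $t'$ lifts a transcendence basis of the residue field. In particular $S^*$ has toric singularities.
\item There are units $\delta_i,\epsilon_j$ of $R^*$ and powers $d_j$ of $p$ such that
\[
\delta_ix_i^e\in S^*,\qquad v_j\equiv\epsilon_ju_j^{d_j}\pmod{(x_1,\dots,x_r)}.
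\]
\end{enumerate}
\end{Theorem}

For value group $\mathbf Z$ we obtain simultaneous resolution in the strong sense, at all extensions of the valuation at once.

\begin{Theorem}\label{dvr}
Let $L/k$ be an algebraic function field and $\nu$ a discrete rank one valuation of $L/k$ with finitely generated residue field. Let $\nu_1,\dots,\nu_c$ be its extensions to a finite extension $K$ of $L$. Let $S$ be a regular algebraic local ring of $L$ dominated by $\nu$, and let $R_i$ be one of $K$ dominated by $\nu_i$. Then there are sequences of monoidal transforms $S\to S^*$ and $R_i\to R_i^*$ along these valuations such that every $R_i^*$ lies over $S^*$. The integral closure of $S^*$ in $K$ is regular.
\end{Theorem}

The difficulty comes from extensions which are neither separable nor purely inseparable. For these, the quadratic transforms used in dimension two do not suffice. For example, let $p>2$, and choose $x,y\in\pi^2k[[\pi^2]]$ algebraically independent over $k(\pi)$. Consider the $\pi$-adic valuation on
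\[
L=k(\pi^2,x^p,y^p)\subset K=k(\pi,x^p,y+\pi x)\subset N=k(\pi,x,y).
\]
The extension $K/L$ has defect $p$. The $n$-th quadratic transform $R_n$ of $k[\pi,x^p,y+\pi x]$, localized at the origin, has regular parameters
\[
\pi,\qquad (x^p-a)/\pi^n,\qquad (y+\pi x-b)/\pi^n,
\]
with $a,b\in k[\pi]$. Suppose that $R_n$ lies over a local ring of $L$. Then its integral closure in $N$ is stable under the automorphism which fixes $x,y$ and sends $\pi$ to $-\pi$. It therefore contains $(2\pi x-c)/\pi^n$ for some $c\in k[\pi]$. For $n\ge2$ this is impossible, since the $p$-th power of this element is not in $R_n$.

To choose the centers, we enlarge $L$ inside its completion until the defect disappears. We then return to the original fields by means of Theorem \ref{initial}, which says that the initial monomials of a subfield are generated by powers of the variables.

Our results fall short of the full conjecture. For instance, they say nothing about valuations whose value group is not finitely generated.

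Several ingredients come from earlier work. Theorem \ref{initial} is in the spirit of the results of Hironaka \cite{H} and Giraud \cite{G} on graded algebras stable under differential operators, and of the $p$-adic criterion for order sequences \cite{SV}. We use Zariski's Perron transforms \cite{Z} and N\'eron's dilatations. The induction on the rank follows the pattern of Novacoski and Spivakovsky \cite{NS}. Local uniformization of a single field is known for Abhyankar valuations (\cite{KK1}, \cite{C5}), and for fields contained in the completion of an Abhyankar subfield \cite{KK2}. We prove the version by monoidal transforms which we need.

\section{Simultaneous resolution}

\subsection{Monoidal transforms}

Let $R$ be a regular algebraic local ring, $Q$ a prime of $R$, and $\nu$ a valuation of the quotient field of $R/Q$ which dominates $R/Q$. We put $\nu=\infty$ on $Q$. A \emph{monoidal transform along $\nu$} is the localization at the center of $\nu$ of a ring $R[I/f]$, where $R/I$ is regular, $I\not\subset Q$, and $f\in I$ has least value. We call $f$ an \emph{exceptional element}. The ring $R_Q$ is unchanged, and we keep the letter $Q$ for the corresponding prime.

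Suppose that $y_1,\dots,y_a,z$ are part of a regular system of parameters, and that $y^\alpha$ has finite value at most $\nu(z)$. Then adjoining $z/y^\alpha$ and localizing is a sequence of monoidal transforms, with centers of the form $(y_i,z)$.

Suppose that $\nu$ has rank one, and that the $\nu(y_i)$ are finite and rationally independent. Let $\Gamma'$ be the group they generate. Perron transforms (\cite{Z}, see also \cite{C1}) give the following statements, in any characteristic.
\begin{enumerate}
\item[(P1)] Blowing up centers $(y_i,y_j)$ turns any finite set of Laurent monomials in $y$ of nonnegative value into ordinary monomials in the new $y_i$. The other parameters, the residue field and $\Gamma'$ do not change.
\item[(P2)] If $\nu(z)<\infty$, then after monoidal transforms the values of part of a regular system of parameters form a basis of $\Gamma'+\mathbf Z\nu(z)$.
\end{enumerate}

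We also use the following criterion (compare Proposition 3.12 \cite{Ab2}).
\begin{enumerate}
\item[(Z)] Let $K/L$ be finite, and let $S$, $R$ be normal algebraic local rings of $L$, $K$ with $R$ dominating $S$. If $m_SR$ is $m_R$-primary and the residue extension is algebraic, then $R$ lies over $S$.
\end{enumerate}
Indeed, $R$ is birational and quasi-finite over a localization of the integral closure of $S$, so Zariski's main theorem applies.

\subsection{Initial terms of a subfield}

Let $K_0\subset K\subset M\subset F$ be fields, with $M$ finitely generated and separable over $K_0$. Let $\cO(M)$ be the completion of $F\otimes_{K_0}M$ at the kernel of the multiplication map to $F$. If $z_1,\dots,z_m$ is a separating transcendence basis of $M/K_0$, then
\[
\cO(M)=F[[Z_1,\dots,Z_m]],\qquad Z_i=1\otimes z_i-z_i\otimes1 .
\]
The map $b\mapsto1\otimes b$ is the Taylor homomorphism $T_Z:M\to M[[Z]]$. The homomorphism $\cO(K)\to\cO(M)$ is flat and local, and hence injective.

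Given regular parameters of $\cO(M)$, we order the monomials in them first by degree and then lexicographically. We write $\ini(f)$ for the least term of $f$.

\begin{Theorem}\label{initial}
Let $Y_1,\dots,Y_m$ be any regular parameters of $\cO(M)$. There are a subset $J\subset\{1,\dots,m\}$, powers $q_j$ of $p$, and regular parameters $g_j$ $(j\in J)$ of $\cO(K)$ such that $\ini(g_j)=Y_j^{q_j}$.
\end{Theorem}

\begin{proof}
Let $G\subset F[Y]$ be the graded algebra spanned by the forms of lowest degree of the elements of $\cO(K)$. We claim that
\begin{equation}\label{transl}
f\in G\quad\Longrightarrow\quad f(Y+U)\in G[U_1,\dots,U_m].
\end{equation}
This assertion is invariant under linear changes of variables, so we may prove it for the parameters $Z$. The ring $F\otimes K$ is dense in $\cO(K)$, and its filtration by order in $Z$ comes from that of $M\otimes K$ by extension of scalars. So we may assume that $f$ is the lowest form, of degree $d$, of a series
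\[
g=\sum a_iT_Z(b_i),\qquad a_i\in M,\ b_i\in K.
\]
Applying $T_U$ to the coefficients of $T_Z(b)$ gives $T_{Z+U}(b)$. Apply $T_U$ to the coefficients of $g$, and then substitute $Z-U$ for $Z$. The result is $\sum T_U(a_i)T_Z(b_i)$, and its lowest form in $(U,Z)$ is $f(Z-U)$. The coefficient of $U^\beta$ in this series belongs to $\cO(K)$. It has order at least $d-|\beta|$, and its part of that degree is the coefficient of $U^\beta$ in $f(Z-U)$. This proves (\ref{transl}).

Let $\Sigma\subset\mathbf N^m$ be the monoid of exponents of initial terms of nonzero elements of $\cO(K)$. Suppose that $f\in G$ is homogeneous with $\ini(f)=Y^\alpha$, and that $\binom\alpha\beta\ne0$ in $F$. The coefficient of $U^\beta$ in $f(Y+U)$ has initial term $\binom\alpha\beta Y^{\alpha-\beta}$, so $\alpha-\beta\in\Sigma$.

Let $e_j$ be the unit vectors. In positive characteristic, Lucas's theorem now gives $p^be_j\in\Sigma$ whenever $p^b$ occurs in the $p$-adic expansion of $\alpha_j$. In characteristic zero, $e_j\in\Sigma$ whenever $\alpha_j>0$. Thus $\Sigma$ is generated by vectors $q_je_j$, $j\in J$, where each $q_j$ is a power of $p$.

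Choose $g_j\in\cO(K)$ with $\ini(g_j)=Y_j^{q_j}$. Successive subtraction of initial terms writes every element of $\cO(K)$ as a power series in the $g_j$. The expression is unique, because distinct monomials in the $g_j$ have distinct initial terms. Hence $\cO(K)=F[[g_j:j\in J]]$.
\end{proof}

\subsection{Subfields of a monomial completion}

Let $F$ be the completion of $\kappa(X_1,\dots,X_r)$, as in the introduction. Its elements are the series $\sum c_\alpha X^\alpha$, with $c_\alpha\in\kappa$ and $\alpha\in\mathbf Z^r$, which have finitely many terms below any given value.

Let $t$ be a tuple of elements of $F$ of value zero, whose residues $\bar t$ are algebraically independent over $k$. Let $y$ be a tuple whose values are rationally independent and generate a group $\Gamma'$. Let $\theta_1,\dots,\theta_f$ be elements whose residues are a basis over $k(\bar t)$ of a subfield $\kappa'$ of $\kappa$. Put $N=\sum k(t,y)\theta_i$. We call $0\neq z\in F$ \emph{old} if $\nu(z)=\nu(y^\alpha)$ for some $\alpha$ and the residue of $z/y^\alpha$ is in $\kappa'$. Otherwise we call $z$ \emph{new}. This depends only on the term of least value of $z$.

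\begin{Theorem}\label{gap}
If $z\in F$ is not in the closure of $N$, then $z-n$ is new for some $n\in N$ with $\nu(n)\ge\nu(z)$.
\end{Theorem}

\begin{proof}
Choose $\epsilon>0$ such that each of the finitely many elements $w$ among $t,y,\theta$ differs from its term of least value by an element of value at least $\nu(w)+\epsilon$. Every old term $\tau=cX^\beta$ then differs from an element $\sum a_i(t)\theta_iy^\alpha$ of $N$ by an element of value at least $\nu(\tau)+\epsilon$.

Subtract from $z$ such approximations of all of its old terms of value less than $\nu(z)+\epsilon$. The terms which remain below this value are new. Thus the result is either new or of value at least $\nu(z)+\epsilon$. In the second case we repeat the process. It stops, because $z$ is not in the closure of $N$.
\end{proof}

Let $k\subset M\subset F$ be a nontrivially valued subfield. Its residue field $\kappa_M$ and value group $\Gamma_M$ are finitely generated. Choose $t$ in $M$ lifting a separating transcendence basis of $\kappa_M/k$. Choose $x$ in $M$ whose values are positive and form a basis of $\Gamma_M$. We call $M_0=k(t,x)$ a \emph{base} of $M$, and write $x^\gamma$ for the Laurent monomial of value $\gamma$.

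Apply Theorem \ref{gap} with $y=x$, $\kappa'=\kappa_M$ and $\theta_i\in M$. No element of $M$ is new, so $\hat M=\sum\hat M_0\theta_i$. Thus \emph{$\hat M$ is a finite unramified extension of $\hat M_0$}, and it is isomorphic to the completion of $\kappa_M(x)$. Applying this to each component shows that an analytically monomial valuation remains so on any subfield.

Moreover \emph{$\hat M$ is separable over $M_0$}. In positive characteristic, comparison of values and residues shows that the $p$-basis $(t,x)$ of $M_0$ stays $p$-independent in $\hat M$.

\subsection{Charts}

Fix a function field with an analytically monomial valuation of rank one. Let $F$ be its completion, $\hat V$ the valuation ring of $F$, $\kappa$ the residue field and $\Gamma$ the value group. Fix a base $K_0=k(t,x)$, with valuation ring $(V_0,m_0)$, and a Laurent monomial $\pi$ in $x$ of positive value. In this subsection, monomials are Laurent monomials in $x$.

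A \emph{chart} is a local ring $B$ of an \'etale algebra over $V_0[z_1,\dots,z_m]$, with $z_i\in m_B$, together with a local $V_0$-homomorphism $B\to\hat V$ which is bijective on residue fields. We call the $z_i$ \emph{coordinates}. Since $\kappa$ is separable over $V_0/m_0$, any lifts of regular parameters of $B/m_0B$ are coordinates. If $B\to\hat V$ is injective and $B$ has quotient field $M$, we call $B$ a \emph{chart of $M$}.

Let $\hat B$ be the $(\pi,z)$-adic completion of $B$. Every finitely generated ideal with radical $m_B$ defines the same topology, so $\hat B$ is functorial for local homomorphisms. The ring $V_0[z]/(\pi,z)^n$ has only one prime, so its local \'etale extensions are determined by their residue fields. Therefore $B/(\pi,z)^n=\hat V[z]/(\pi,z)^n$, and
\[
\hat B=\hat V[[Y_1,\dots,Y_m]],\qquad Y_i=z_i-\tilde z_i,
\]
where $\tilde z_i$ is the image of $z_i$ in $\hat V$. The map to $\hat V$ takes the constant term. If $B$ is a chart of $M$, then $B\to\hat B$ is the Taylor homomorphism, and $F[[Y]]=\cO(M)$.

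Divisibility can be tested in $\hat B$:
\begin{equation}\label{content}
B[1/\pi]\cap\hat B=B.
\end{equation}
To see this, let $0\ne b\in B$. The ring $B_{m_0B}$ is a local \'etale extension of the Gauss valuation ring of $K_0(z)$, so it is a valuation ring with value group $\Gamma$. Hence $sb=\rho s'$, with $\rho\in V_0$ and $s,s'\in B\setminus m_0B$. The ring $B/sB$ is flat over $V_0$, because $s$ is a nonzerodivisor on the closed fiber (11.3.7 \cite{EGA}). Thus $s'\in sB$, and $b=\rho b'$ with $b'\in B\setminus m_0B$. The completion of $B/m_0B$ is $\kappa[[Y]]$, so some coefficient of $b'$ is a unit. This proves (\ref{content}).

Let $z$ be coordinates of $B$, and let $\rho_i\in V_0$ be monomials with $\nu(\rho_i)<\nu(z_i)$. The localization of $B[z_1/\rho_1,\dots,z_m/\rho_m]$ at the center of $\nu$ is a chart with coordinates $z_i/\rho_i$, by base change. We call it a \emph{dilatation} of $B$. Its completion is the subring $\hat V[[Y_1/\rho_1,\dots,Y_m/\rho_m]]$ of $F[[Y]]$.

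\begin{Theorem}\label{dil}
Let $B$ be a chart, and let $g_1,\dots,g_m\in\hat B[1/\pi]$ be regular parameters of $F[[Y]]$. For all monomials $\rho_1,\dots,\rho_m$ of sufficiently large value, there is a chart $B'$ obtained from $B$ by dilatations such that
\[
\hat B'=\hat V[[g_1/\rho_1,\dots,g_m/\rho_m]].
\]
It has coordinates $u_i$ with $u_i\equiv g_i/\rho_i\pmod{\pi\hat B'}$.
\end{Theorem}

\begin{proof}
First suppose that $\hat B=\hat V[[g]]$. We show that it then suffices to have $\rho_i\in\pi V_0$. Choose $n\ge2$ with $\pi^{n-1}\in\rho_iV_0$ for all $i$. Choose $z_i\in B$ with $z_i-g_i\in(\pi,g)^n$. These are coordinates, and $\nu(z_i)>\nu(\rho_i)$. In the ring $\hat V[[g/\rho]]$ we have $z_i/\rho_i\equiv g_i/\rho_i$ modulo $\pi$. So this ring equals $\hat V[[(z-\tilde z)/\rho]]$, and the dilatation with coordinates $u_i=z_i/\rho_i$ is the required chart.

In general we may assume that $g_i\in\hat B$. After a change of the $Y_i$ by an element of $\mathrm{GL}_m(\hat V)$, the linear part of $g$ is $U\Delta Y$. Here $U\in\mathrm{GL}_m(\hat V)$, and $\Delta$ is diagonal with monomial entries $\Delta_i\in V_0$. Let $\delta=\det\Delta$. The first case gives a chart with completion $\hat V[[Y']]$, where $Y_i=(\pi\delta^2/\Delta_i)Y_i'$. The nonlinear terms of $g$ become divisible by $\pi^2\delta^2$, so $g/\pi\delta^2\equiv UY'$ modulo $\pi$. Hence $\hat V[[Y']]=\hat V[[g/\pi\delta^2]]$, and we apply the first case again.
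\end{proof}

We record two consequences for a chart $B$ of a field $M$.
\begin{enumerate}
\item[(D1)] After dilatations, any finitely many elements of $M^\times$ are monomials times units of $B$.
\item[(D2)] If $C$ is a chart of a subfield of $M$, over any base $k(t',x')$ of that subfield, then after dilatations $B$ contains $C$.
\end{enumerate}
For (D1), let $0\neq b\in B$ have value $\gamma$, and apply Theorem \ref{dil} with $g=Y$ and $\nu(\rho_i)>\gamma$. Then $b/x^\gamma\in B'$ by (\ref{content}), and this element has value zero.

For (D2), let $W_0$ be the valuation ring of $k(t',x')$. The ring $C$ is a localization of a finit{e}ly generated $W_0$-algebra. Apply (D1) to its generators and to $t',x'$. Then every $x'^\gamma/x^\gamma$ is a unit of $B$, so $B$ contains $W_0$, and hence $C$.

\subsection{Uniformization in rank one}

\begin{Theorem}\label{base}
Let $R$ be a regular algebraic local ring and $Q$ a prime of $R$. Let $\nu$ be an analytically monomial rank one valuation of the quotient field $M$ of $R/Q$, dominating $R/Q$. After monoidal transforms along $\nu$, the ring $R$ has the same residue field as $\nu$, and the values of part of a regular system of parameters form a basis of the value group.
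\end{Theorem}

\begin{proof}
Consider all sequences of monoidal transforms along $\nu$, and all parts $y$ of a regular system of parameters with finite, rationally independent values. To each such choice attach the pair $(\kappa',\Gamma')$ consisting of the residue field and the group generated by $\nu(y)$. Subfields of $\kappa/k$ and subgroups of $\Gamma$ satisfy the ascending chain condition. So we may assume that the pair attached to $R$ and $y$ is maximal.

Choose $t,\theta_i\in R$ for $\kappa'$, and form $N$ as in Theorem \ref{gap}. If $n=\sum a_i\theta_i\in N$ has positive value, then so does every $a_i$. After transforms (P1) we can therefore regard $n$ as an element of $(y)R$. If $z$ is one of the remaining parameters, we can then replace it by $z-n$.

The element $z-n$ cannot be new. If its value were not in $\Gamma'$, then (P2) would enlarge $\Gamma'$. If its value were $\nu(y^\alpha)$, we could make $\alpha$ nonnegative by (P1) and then adjoin $(z-n)/y^\alpha$, which would enlarge $\kappa'$. By Theorem \ref{gap}, the values of all the remaining parameters $z_j$ can thus be made arbitrarily large, without changing $(\kappa',\Gamma')$.

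Let $f\in R\setminus Q$, and arrange that $\nu(z_j)>\nu(f)$ for all $j$. Modulo $(z)$ and a high power of $(y)$, the element $f$ is a finite sum of distinct monomials in $y$ with unit coefficients. So $f$ is old. It follows that $\kappa'=\kappa$ and $\Gamma'=\Gamma$.
\end{proof}

Suppose that $R$ satisfies the conclusion of Theorem \ref{base}, with regular parameters $(x,z)$ and with $\nu(x)$ a basis of $\Gamma$. Lift a separating transcendence basis of $\kappa$ to $t$ in $R$. Then $R$ is a local ring of an \'etale $k(t)[x,z]$-algebra, and $k(t,x)$ is a base of $M$.

By (P1) there is an infinite sequence of transforms $R_\Lambda$, indexed by the monoids $\Lambda$ generated by the values of the current variables $x$, such that $\bigcup\Lambda=\Gamma_{\ge0}$. The ring $V_0$ is the union of the localizations at the vertex of the rings $k(t)[\Lambda]$. So $A=\bigcup R_\Lambda$ is a chart, which we call \emph{the chart attached to $R$}.

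We have $R_\Lambda/(x)=A/m_0A$. Thus any coordinates of $A$ complete the current $x$ to a regular system of parameters of $R_\Lambda$, once $\Lambda$ is large. Any dilatation of $A$ can then be performed on $R_\Lambda$ by monoidal transforms. By induction we obtain the following.
\begin{enumerate}
\item[(D3)] Let $B$ be obtained from $A$ by dilatations, and let $u$ be coordinates of $B$. Then $B$ is an increasing union of regular algebraic local rings $B_\Lambda$, for $\Lambda$ large. Each has the current $x$ together with $u$ as regular parameters. Each is obtained from $R$ by monoidal transforms along $\nu$ whose exceptional elements are monomials in $x$.
\end{enumerate}

\begin{Theorem}\label{emb}
Under the hypotheses of Theorem \ref{base}, $R/Q$ becomes regular after monoidal transforms along $\nu$. Every function field with an analytically monomial rank one valuation has a chart over any given base.
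\end{Theorem}

\begin{proof}
Apply Theorem \ref{base}, and let $A$ be the attached chart. Let $f_1,\dots,f_c\in Q$ be regular parameters of $R_Q$. Their expansions in $\hat A$ have no constant terms. Their linear parts are independent, since $M$ is separable over the base. Complete them by some of the $Y_i$ to regular parameters of $F[[Y]]$, and apply Theorem \ref{dil}.

By (\ref{content}), the $f_i/\rho_i$ are part of a system of coordinates of the resulting chart $B$. In $B$, and in $B_\Lambda$ for large $\Lambda$, they generate a prime which is contained in $Q$ and generates $QR_Q$. This prime is therefore $Q$. So $B_\Lambda/Q$ is regular, and $B/Q$ is a chart of $M$.

For the second statement, let $k(t,x)$ be the given base of $M$. Choose $a_1,\dots,a_n$ in the valuation ring which generate $M$ over $k$, and whose residues generate $\kappa$. Let $R$ be the localization of the polynomial ring $k(t)[x,T_1,\dots,T_n]$ at the center of $\nu$ under $T_i\mapsto a_i$. It already satisfies the conclusion of Theorem \ref{base} with this base, so the argument above applies.
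\end{proof}

\subsection{Comparison of the two fields}

Let $K/L$ be finite, and let $\nu$ be an analytically monomial rank one valuation of $K$. We use $F$, $\hat V$, $K_0=k(t,x)$, $V_0$ for $K$, and $E$, $\hat W$, $L_0=k(t',x')$, $W_0$ for the corresponding objects of $L$. No inclusion between the two bases is assumed. They have the same transcendence degree over $k$, so $K/K_0$ and $L/L_0$ have the same transcendence degree $s$. Choose monomials $\pi\in K_0$ and $\varpi\in L_0$ of the same positive value. We form $\cO(K)$ using $K_0$ and $F$, and $\cO(L)$ using $L_0$ and $E$.

Let $A'\subset A$ be charts of $L$ and $K$ such that all $x'^\gamma/x^\gamma$ are units of $A$. The homomorphism $\hat A'\to\hat A$ commutes with taking constant terms. It therefore extends to a local homomorphism
\[
\psi:\cO(L)\to\cO(K).
\]
This restricts to the inclusion $L\subset K$, and induces the inclusion $E\subset F$ on residue fields. It need not send constants to constants.

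\begin{Theorem}\label{comp}
There are regular parameters $h_1,\dots,h_s\in\hat A'[1/\varpi]$ of $\cO(L)$, regular parameters $g_1,\dots,g_s\in\hat A[1/\pi]$ of $\cO(K)$, positive integers $\omega_j$, and powers $d_j$ of $p$, such that with $w_j=d_j\omega_j$,
\begin{equation}\label{weights}
\psi(h_j)=g_j^{d_j}+\sum_{\omega\cdot\alpha>w_j}c_{j\alpha}\,g^\alpha,\qquad c_{j\alpha}\in F.
\end{equation}
Given finitely many analytically monomial extensions of $\nu|L$, each with such a chart containing $A'$, we can use the same $h_j$ and $w_j$ for all of them.
\end{Theorem}

\begin{proof}
Since $F=EK$, there is a basis $\theta_1=1,\theta_2,\dots,\theta_d$ of $F/E$ contained in $K$. Let $\tilde L\subset E$ be generated over $L$ by the coordinates, in this basis, of the products $\theta_i\theta_j$ and of a finite set of generators of $K/L$. If several valuations are given, we adjoin these coordinates for all of them. Then
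\[
\tilde K=\tilde L\theta_1\oplus\dots\oplus\tilde L\theta_d
\]
is a finitely generated subfield of $F$ containing $K$.

The fields $L_0$ and $K_0$ are bases of $\tilde L$ and $\tilde K$. By Theorem \ref{emb} and (D2), there is a chart of $\tilde L$ containing $A'$, and a chart of $\tilde K$ containing both it and $A$. Write their completions as $\hat W[[Y_1,\dots,Y_m]]$ and $\hat V[[Z_1,\dots,Z_m]]$. They give an extension $\psi:\cO(\tilde L)\to\cO(\tilde K)$ of our homomorphism.

We claim that the $\psi(Y_j)$ are regular parameters of $\cO(\tilde K)$. If not, there is a nonzero derivation
\[
\partial:F[[Z]]\to F,\qquad \partial f=\sum a_i\frac{\partial f}{\partial Z_i}(0),\qquad a_i\in\hat V,
\]
which kills all $\psi(Y_j)$. Then $\partial\psi$ kills the ideal $(Y)$ of $\hat W[[Y]]$, and so factors through a derivation $\delta:\hat W\to\hat V$. We have $\delta(\varpi^n\hat W)\subset\varpi^{n-1}\hat V$. So $\delta$ extends to a continuous derivation $E\to F$, which agrees with $\partial$ on $\tilde L$. The formula
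\[
\sum c_i\theta_i\ \longmapsto\ \sum\bigl(\delta(c_i)\theta_i+c_i\,\partial\theta_i\bigr),\qquad c_i\in E,
\]
defines a continuous map $F\to F$ extending $\partial|\tilde K$. By density it is a derivation. It vanishes on $K_0$, hence on $\hat K_0$, and hence on the finite separable extension $F$ of $\hat K_0$. Thus $\partial$ vanishes on $\tilde K$. But its values on the coordinates of the chart are the $a_i$. This contradiction proves the claim.

Identify $Y_j$ with $\psi(Y_j)$. Then $\psi$ preserves forms of lowest degree, and hence initial terms. Apply Theorem \ref{initial} to $L\subset\tilde L$ and to $K\subset\tilde K$, with these parameters. We obtain regular parameters $h_j$ $(j\in J')$ of $\cO(L)$ and $g_j$ $(j\in J)$ of $\cO(K)$ with
\[
\ini(h_j)=Y_j^{q_j'},\qquad \ini(g_j)=Y_j^{q_j}.
\]
Truncating at a high order in the variables of $\hat A'$ and $\hat A$ does not change these initial terms. So we may assume that $h_j\in\hat A'[1/\varpi]$ and $g_j\in\hat A[1/\pi]$.

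Expand $\psi(h_j)$ as a series in $g$. The monomials $g^\alpha$ have distinct initial terms. It follows that $j\in J$, that $d_j=q_j'/q_j$ is an integer, and that $g_j^{d_j}$ occurs with coefficient $1$. Every other $g^\alpha$ which occurs satisfies
\begin{equation}\label{order}
\ini(g^\alpha)>Y_j^{q_j'}.
\end{equation}
Both $J$ and $J'$ have $s$ elements, so they are equal. We identify them with $\{1,\dots,s\}$.

By Dickson's lemma, the other monomials $g^\alpha$ occurring in $\psi(h_j)$ are all multiples of finitely many of them. Finitely many strict inequalities in a monomial order can be realized by positive integer weights $b_j$ on the variables $Y_j$. Choose $b_j$ realizing the corresponding inequalities (\ref{order}), for all $j$ and all the given valuations. Then $\omega_j=q_jb_j$ and $w_j=q'_jb_j$ satisfy (\ref{weights}). Neither $h_j$ nor $w_j$ depends on the extension of $\nu|L$.
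\end{proof}

\subsection{Proof of Theorem \ref{form}}

For use in higher rank we prove slightly more. Suppose for the moment that $\nu$ has any rank, with valuation ring $V$. Let $\Phi\subset V\setminus\{0\}$ be finite, and let $D\subset L\cap V$ be a finitely generated $k$-algebra with quotient field $L$.

Consider a sequence of monoidal transforms $R\to R^*$ along $\nu$, together with a part $x$ of a regular system of parameters of $R^*$. An \emph{$x$-monomial} is a unit of $R^*$ times a product of nonnegative powers of the $x_i$. Let $D^*\subset L$ be obtained from $D$ by inverting those elements of $D$ which are $x$-monomials. We call the sequence \emph{adapted to $(\Phi,D)$} if the following hold.
\begin{enumerate}
\item[(a)] $D\subset R^*$, and the elements of $\Phi$ and all exceptional elements are $x$-monomials.
\item[(b)] $D^*$ contains an $x$-monomial divisible by all the $x_i$, and $D^*\cap m_{R^*}$ generates an $m_{R^*}$-primary ideal.
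\end{enumerate}
Under (a), an element of $D^*$ which is a quotient of $x$-monomials is a unit of $D^*$. We always put a set of nonzero generators of $D$ into $\Phi$.

Now let $\nu$ have rank one. We prove Theorem \ref{form} with the further conclusions that the sequence is adapted to $(\Phi,D)$, and that the elements $\delta_ix_i^e$ and $v_j$ lie in $D^*$.

Choose a chart $A'$ of $L$. It is a localization of an algebra $W_0[a_1,\dots,a_n]$ with all $a_i\neq 0$. Write each of $t',x',a_i$ as a quotient of elements of $D$, and add the numerators and denominators to $\Phi$. Apply Theorem \ref{base} to $R$, and add the exceptional elements to $\Phi$. By (D1), dilatations of the attached chart give a chart $A$ in which all elements of $\Phi$ are monomials times units. As in (D2), we have $A'\subset A$, and all $x'^\gamma/x^\gamma$ are units of $A$.

Take $g,h,\omega,w$ from Theorem \ref{comp}. For large $N$, Theorem \ref{dil} gives charts $B\supset A$ of $K$ and $C\supset A'$ of $L$ with
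\[
\hat B=\hat V[[g']],\quad g'_j=g_j/\pi^{N\omega_j},\qquad
\hat C=\hat W[[h']],\quad h'_j=h_j/\varpi^{Nw_j}.
\]
They have coordinates $u_j\equiv g_j'\pmod\pi$ and $v_j\equiv h_j'\pmod\varpi$.

By Theorem \ref{dil} again, $\hat A\subset\hat V[[g/\rho]]$ for some fixed $\rho$. Since $\psi(h_j)\in\hat A[1/\pi]$, there is a constant $c$ with $\nu(c_{j\alpha})\ge-c(1+|\alpha|)$ in (\ref{weights}). For $\omega\cdot\alpha>w_j$, the coefficient of $g'^\alpha$ in $\psi(h_j)/\pi^{Nw_j}$ therefore has value at least
\[
N(\omega\cdot\alpha-w_j)\,\nu(\pi)-c(1+|\alpha|).
\]
We have $|\alpha|\le(w_j+1)(\omega\cdot\alpha-w_j)$. So for large $N$ this value is at least $\nu(\pi)$, for all such $\alpha$ at once. Fix such an $N$, and let $\epsilon_j=(\pi/\varpi)^{Nw_j}$, a unit of $A$. Then
\[
\psi(h_j')\equiv\epsilon_j(g_j')^{d_j}\pmod{\pi\hat B}.
\]
The $\psi(h'_j)$ have no constant terms, and $\psi(\hat W)\subset\hat A$. Hence $\psi(\hat C)\subset\hat B$. Applying (\ref{content}) to the elements adjoined in the successive dilatations from $A'$ to $C$, we get $C\subset B$. Applying it once more gives
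\begin{equation}\label{cong}
v_j-\epsilon_ju_j^{d_j}\in\pi B.
\end{equation}

We now descend to algebraic local rings. Write $B=\bigcup B_\Lambda$ as in (D3). The ring $W_0$ is the union of the localizations $W_\Lambda$ at the vertex of the normal rings
\[
k(t')[x'^\gamma:\gamma\in\Lambda\cap\Gamma_L].
\]
The \'etale $W_0[v]$-algebra defining $C$ descends to some $W_\Lambda[v]$. Thus $C=\bigcup C_\Lambda$, where $C_\Lambda$ is a normal algebraic local ring of $L$ of the form required in (2). Up to localization, $C_\Lambda$ is generated over $W_\Lambda$ by a finite set independent of $\Lambda$.

For large $\Lambda$, the ring $B_\Lambda$ contains this finite set, the $t'$, and the finitely generated group of units $x'^\gamma/x^\gamma$. Then $C_\Lambda\subset B_\Lambda$. After enlarging $\Lambda$, (\ref{cong}) and (a) hold in $B_\Lambda$. Put $R^*=B_\Lambda$ and $S^*=C_\Lambda$, and now write $x_i$ for the current variables. The element $x'^{e\nu(x_i)}$ of $S^*$ is $x_i^e$ times a unit. This gives (1), (2) and (3). By (3), $m_{S^*}R^*$ is $m_{R^*}$-primary, so $R^*$ lies over $S^*$ by (Z).

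Finally, by the choice of $\Phi$, the ring $D_1=k[t',x'^{\pm1},a_1,\dots,a_n]$ is contained in $D^*$. By the construction of $C$, each $v_j$ is a quotient of two elements of $D_1$ whose denominator is a unit of $C$. For large $\Lambda$ these denominators are units of $R^*$, and hence of $D^*$. So $v_j\in D^*$, and (b) follows. \qed

\subsection{Proof of Theorem \ref{dvr}}

The valuations $\nu,\nu_1,\dots,\nu_c$ are discrete, with finitely generated residue fields, so they are analytically monomial. Each base valuation ring is an algebraic discrete valuation ring. Thus charts are regular algebraic local rings, and dilatations are sequences of monoidal transforms.

By Theorem \ref{base} and (D2), we may assume that $S$ and the $R_i$ are charts satisfying the hypotheses of Theorem \ref{comp}. Apply that theorem to all the $\nu_i$ at once. Then carry out the preceding construction with one $N$ which is large enough for all $i$. The chart $S^*=C$ can be taken independent of $i$, and the chart $R_i^*=B$ constructed for $\nu_i$ lies over it.

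Every maximal ideal of the integral closure of $S^*$ in $K$ is the center of some $\nu_i$. Indeed, in a normal closure of $K/L$, all maximal ideals above $m_{S^*}$ are conjugate. So the integral closure is regular. \qed

\subsection{Proof of Theorem \ref{main}}

We prove two statements together, by induction on the rank $h$ of an analytically monomial valuation $\nu$.
\begin{enumerate}
\item[($A_h$)] If $R$ is a regular algebraic local ring, and $\nu$ is a valuation of the quotient field of $R/Q$ dominating $R/Q$, then $R/Q$ becomes regular after monoidal transforms along $\nu$.
\item[($B_h$)] In the situation of Theorem \ref{main}, for every $(\Phi,D)$ there is an adapted sequence $R\to R^*$.
\end{enumerate}
Both are trivial for $h=0$, and both have been proved for $h=1$.

The statement ($B_h$) implies Theorem \ref{main}. To see this, take $D$ so that the residue field of $\nu$ is algebraic over the image of $D$. Adjoin to $D$ finitely many elements of $D^*\cap m_{R^*}$ which generate an $m_{R^*}$-primary ideal, normalize, and localize at the center of $\nu$. By (Z), $R^*$ lies over the resulting ring.

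Let $h\ge2$, and assume both statements in lower rank. Write $\nu$ as the composite of a rank one valuation $\nu_1$ and a valuation $\nu_2$ of the residue field $\kappa$ of $\nu_1$. In every ring, $P$ denotes the center of $\nu_1$, and a bar denotes the residue in $\kappa$. The restriction of $\nu_2$ to the quotient field of $R/P$ is analytically monomial of rank less than $h$.

\medskip
\noindent\emph{Step 1. Given regular parameters $y_1,\dots,y_n$ of $R_P$, we can perform monoidal transforms along $\nu$, not changing $R_P$, after which $R/P$ is regular and $P=(y_1/b,\dots,y_n/b)$ for a unit $b$ of $R_P$.}

By induction we may assume that $R/P$ is regular. Let $P=(w_1,\dots,w_n)$. A monoidal transform of $R/P$ lifts to one of $R$, whose center is the inverse image of the given center. The lift divides all the $w_i$ by its exceptional element.

Write $y=b_0Hw$, where $b_0$ is a unit of $R_P$ and $H$ is a matrix over $R$. Over the valuation ring of the quotient field of $R/P$ we can factor $\bar H=\bar U\bar\Delta\bar U'$, with $\bar U,\bar U'$ invertible and $\bar\Delta$ diagonal. Apply the second inductive statement to $R/P$ and the trivial field extension, and lift the transforms. This only changes $b_0$ in our equation. So we may assume that $\bar U$ and $\bar U'$ are invertible over $R/P$, and that the diagonal entries of $\bar\Delta$ are monomials in regular parameters of $R/P$.

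Lift these parameters and matrices to $R$, and replace $w$ by $U'w$. Then $y/b_0\equiv U\Delta w$ modulo $P^2$. Let $\delta=\det\Delta$, and adjoin $w_i'=w_i\Delta_i/\delta^2$ by monoidal transforms. The old ideal $P^2$ is contained in $\delta^2(w')^2$, so
\[
y/b_0\delta^2\equiv Uw'\pmod{(w')^2}.
\]
By Nakayama's lemma, these elements generate $P=(w')$.

\medskip
\noindent\emph{Step 2. Proof of \emph{($A_h$)}.}

Every monoidal transform of $R_P$ along $\nu_1$ is induced by a sequence of monoidal transforms of $R$ along $\nu$. Indeed, its center is generated by part of a regular system $y$, say $y_1,\dots,y_c$. After Step 1 we can blow up the regular prime $(y_1/b,\dots,y_c/b)$.

By ($A_1$) we may thus assume that $(R/Q)_P$ is regular. Choose $y$ so that $y_1,\dots,y_c$ generate $QR_P$. After Step 1, the regular prime $(y_1/b,\dots,y_c/b)$ is $Q$.

\medskip
\noindent\emph{Step 3. Proof of \emph{($B_h$)}.}

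Let $\lambda\subset\kappa$ be the residue field of $\nu_1|L$. We may enlarge $D$, provided that we write the new generators as quotients of elements of the old ring and add these elements to $\Phi$; the ring $D^*$ is then unchanged. So we may assume that the image $\bar D$ of $D$ has quotient field $\lambda$.

Apply the strengthened form of Theorem \ref{form} to $R_P$ and $\nu_1$. We obtain a regular ring $R_1$ with residue field $\kappa$ and regular parameters $y_1,\dots,y_n$, of which $y_1,\dots,y_r$ are the distinguished variables. We also obtain elements of $L$
\begin{equation}\label{tri}
l_j=\epsilon_jy_j^{d_j}\quad(j\le r),\qquad
l_j=\epsilon_jy_j^{d_j}+\sum_{a\le r}b_{ja}y_a\quad(j>r),
\end{equation}
with $d_j>0$, $\epsilon_j\in R_1^\times$ and $b_{ja}\in R_1$. Each $l_j$ is a quotient of elements of $D$ whose denominator is a $(y_1,\dots,y_r)$-monomial.

The group $\nu_2(\lambda^\times)$ has finite index in $\nu_2(\kappa^\times)$. Raise $l_j$ to a power, and multiply it by a quotient of elements of $D$ with nonzero residues. In this way we can arrange that $\nu(\epsilon_j)=0$ for all $j$, keeping the stated properties.

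By Steps 1 and 2 there is a sequence $R\to R'$ along $\nu$ such that $R'_P=R_1$, the ring $R'/P$ is regular, and $P=(y_1/b,\dots,y_n/b)$. Add to $\Phi$ the exceptional elements of this sequence and the denominators of the $l_j$. Every $f\in\Phi$ then has the form
\[
f=\epsilon_f\,y_1^{\alpha_1}\cdots y_r^{\alpha_r},\qquad\epsilon_f\in R_1^\times,\quad \alpha\in\mathbf N^r.
\]
Choose a finite set $\Psi\subset R'\setminus P$ such that $b$, the $\epsilon_j$ and the $\epsilon_f$ are quotients of elements of $\Psi$, and such that the $b_{ja}$ lie in $R'[\Psi^{-1}]$.

Apply ($B_{h-1}$) to $R'/P$, the extension $\kappa/\lambda$ and the ring $\bar D$. For the finite set take $\bar\Psi$ together with the nonzero residues of elements of $\Phi$. We obtain a regular ring $R_2$ with distinguished parameters $\bar x$. We also obtain an $\bar x$-monomial $\bar\eta\in\bar D^*$ divisible by all $\bar x_i$, and elements $\bar f_i\in\bar D^*$ generating an $m_{R_2}$-primary ideal.

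Lift the sequence $R'/P\to R_2$ to $R'\to R''$, and lift $\bar x$ to $x$ in $R''$. Put $\xi=\prod x_i$. Lift $\bar\eta$ and $\bar f_i$ to $\eta,f_i\in L$ by lifting their numerators and denominators to $D$.

Now adjoin $P/\xi^N$ to $R''$, by monoidal transforms. This does not change $R''/P=R_2$. Suppose that a given element of $R''[1/\xi]$ has its residue in $R_2$. It differs from an element of $R''$ by an element of $P[1/\xi]$, so for large $N$ it belongs to the new ring. Similarly, if its residue is a unit times $\bar x^\beta$ with integer exponents $\beta$, then it becomes a unit times $x^\beta$.

Apply this first to $\Psi$ and to the exceptional elements of $R'\to R''$, keeping the name $R''$. Then $R''[1/\xi]$ contains $\Phi$, the ring $D$ and the $b_{ja}$. Apply it again to the denominators of $\eta$ and the $f_i$, and then to $\eta$ and the $f_i$ themselves. We reach the following situation.
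\begin{itemize}
\item $\eta$ is an $x$-monomial divisible by $\xi$, and $f_i\in m_{R''}$. Their chosen denominators in $D$ are $x$-monomials.
\item The $\epsilon_j$ are units of $R''$, and the $\epsilon_f$ are quotients of $x$-monomials. An element $f\in\Phi$ with $\alpha=0$ is an $x$-monomial.
\item $P=(y_1/x^\beta,\dots,y_n/x^\beta)$ for some vector of integers $\beta$.
\end{itemize}
To ensure the assertion about the $\epsilon_j$, we include their residues in the finite set to which ($B_{h-1}$) is applied. They have value zero, so they are then units of $R_2$.

Choose $N'$ large, and then $N''$ large compared with all $N'd_j$. Let $N_j=N''$ for $j\le r$, and $N_j=N'$ for $j>r$. The elements $\eta^{N_j}/x^\beta$ are $x$-monomials. So adjoining $y_j'=y_j/\eta^{N_j}$ is a sequence of monoidal transforms $R''\to R^*$, and $R^*/(y')=R_2$. Take $x,y_1',\dots,y_r'$ as the distinguished parameters of $R^*$.

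An element of $\Phi$ with $\alpha\ne0$ equals $\epsilon_f\eta^{N''|\alpha|}y'^\alpha$, and for large $N''$ this is a monomial in these parameters times a unit. So (a) holds. By (\ref{tri}), the elements $l_j'=l_j/\eta^{N_jd_j}$ of $D^*$ satisfy
\[
l_j'=\epsilon_j(y_j')^{d_j}\quad(j\le r),\qquad
l_j'=\epsilon_j(y_j')^{d_j}+\sum_{a\le r}b_{ja}\,\eta^{N''-N'd_j}\,y_a'\quad(j>r).
\]
For large $N''$, all coefficients here lie in $R^*$. The ideal generated by the $l'_j$ has radical $(y')$, so the $l_j'$ and the $f_i$ together generate an $m_{R^*}$-primary ideal. Finally, $\eta\,l_1'\cdots l_r'\in D^*$ is a unit times a monomial divisible by all the distinguished parameters. This proves (b), and completes the induction. \qed

\begin{thebibliography}{KK2}

\bibitem[Ab1]{Ab1} Abhyankar, S., Simultaneous resolution for algebraic surfaces, Amer. J. Math. 78 (1956), 761--790.

\bibitem[Ab2]{Ab2} Abhyankar, S., Ramification theoretic methods in algebraic geometry, Princeton University Press, 1959.

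\bibitem[Ab3]{Ab3} Abhyankar, S., Resolution of singularities and modular Galois theory, Bull. Amer. Math. Soc. 38 (2001), 131--169.

\bibitem[C1]{C1} Cutkosky, S.D., Local monomialization and factorization of morphisms, Ast\'erisque 260 (1999).

\bibitem[C2]{C2} Cutkosky, S.D., Simultaneous resolution of singularities, Proc. Amer. Math. Soc. 128 (2000), 1905--1910.

\bibitem[C3]{C3} Cutkosky, S.D., Generically finite morphisms, arXiv:math/0109003.

\bibitem[C4]{C4} Cutkosky, S.D., Counterexamples to local monomialization in positive characteristic, Math. Ann. 362 (2015), 321--334.

\bibitem[C5]{C5} Cutkosky, S.D., Local uniformization of Abhyankar valuations, arXiv:2003.06374.

\bibitem[EGA]{EGA} Grothendieck, A., \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, Publ. Math. IHES 28 (1966).

\bibitem[F]{F} Fu, D., Local weak simultaneous resolution for high rational ranks, Purdue Univ. Thesis, 1996.

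\bibitem[G]{G} Giraud, J., Contact maximal en caract\'eristique positive, Ann. Sci. \'Ecole Norm. Sup. 8 (1975), 201--234.

\bibitem[H]{H} Hironaka, H., Additive groups associated with points of a projective space, Annals of Math. 92 (1970), 327--334.

\bibitem[KK1]{KK1} Knaf, H. and Kuhlmann, F.-V., Abhyankar places admit local uniformization in any characteristic, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 833--846.

\bibitem[KK2]{KK2} Knaf, H. and Kuhlmann, F.-V., Every place admits local uniformization in a finite extension of the function field, Advances in Math. 221 (2009), 428--453.

\bibitem[NS]{NS} Novacoski, J. and Spivakovsky, M., Reduction of local uniformization to the rank one case, in Valuation Theory in Interaction, European Math. Soc., 2014, 404--431.

\bibitem[SV]{SV} St\"ohr, K.-O. and Voloch, J.F., Weierstrass points and curves over finite fields, Proc. London Math. Soc. 52 (1986), 1--19.

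\bibitem[T]{T} Temkin, M., Inseparable local uniformization, J. Algebra 373 (2013), 65--119.

\bibitem[Z]{Z} Zariski, O., Local uniformization on algebraic varieties, Annals of Math. 41 (1940), 852--896.

\end{thebibliography}
\end{document}
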